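\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\minO}{\mathbb{O}_{\mathrm{min}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\lm}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\lbr}[2]{[{#1}{}_\lambda{#2}]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
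\DeclareMathOperator{\ad}{ad}

\title[The minimal $\W$-algebra of $\so_N$ at level minus one]{A direct proof of the orbifold realization of $\W_{-1}(\so_N,\minO)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Fasquel, Kovalchuk, Linshaw and Nakatsuka identified $\W_{-1}(\so_N,\minO)$, for $N\geq7$, with the even part of $L_{(N-6)/2}(\osp_{1|2})\otimes\F^{N-4}$. We give an elementary proof of their theorem that needs neither strong generators of the orbifold nor the uniqueness theorem for minimal $\W$-algebras. The homomorphism is obtained by completing a square. Its surjectivity and the simplicity of its target both follow from one short argument with fermion modes.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Hamiltonian reduction attaches to a simple Lie algebra $\g$, a nilpotent orbit $\OO\subset\g$ and a non-critical level $k$ a vertex algebra $\W^k(\g,\OO)$, whose simple quotient is written $\W_k(\g,\OO)$. These quotients are a major source of \emph{strongly rational} vertex algebras. Most known examples occur at admissible levels. At other levels, rationality is usually proved by rebuilding the $\W$-algebra from better understood pieces.

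The minimal orbit $\minO$ of $\so_N$ is a case in point. For even $N\geq8$, Arakawa and Moreau \cite{AM} showed that $\W_k(\so_N,\minO)$ is lisse at all integers $k\geq-2$, and they predicted strong rationality at $k=-2,-1$. At level $-2$ the algebra collapses to an affine vertex algebra of $\sll_2$ \cite{AKMPP}. Level $-1$ was treated for $\so_8$ by Kawasetsu \cite{Kaw}, and in general by Creutzig, Fasquel, Kovalchuk, Linshaw and Nakatsuka through the following theorem. Here $\F^r$ is the vertex superalgebra of $r$ free fermions, and $\Z_2$ acts by parity.

\begin{theorem}[{\cite[Theorem 1.1]{CFKLN}}]\label{main}
Let $N\geq7$ be an integer. Then, as vertex algebras,
\[
\W_{-1}(\so_N,\minO)\simeq\bigl(L_{-1+\frac{N-4}{2}}(\osp_{1|2})\otimes\F^{N-4}\bigr)^{\Z_2}.
\]
\end{theorem}

For even $N$ the $\osp_{1|2}$-factor is strongly rational \cite{CL}, and the prediction of Arakawa and Moreau is deduced from this in \cite{CFKLN}. That deduction and the classification of modules given there use only the statement of Theorem \ref{main}, and we do not revisit them.

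The proof in \cite{CFKLN} starts from infinitely many strong generators of the orbifold and eliminates all but finitely many by a series of inductions on decoupling relations. It then applies the uniqueness theorem for minimal $\W$-algebras \cite{ACKL}, taking the simplicity of the orbifold as known. In this paper we prove Theorem \ref{main}, for all $N\geq7$, without any of these three ingredients. There are two steps.
\begin{enumerate}
\item At level $-1$, the operator product of the weight $\frac32$ generators is the singular part of a product of two three-term expansions, one for the odd currents of $\osp_{1|2}$ and one for the fermions. In matrix notation this comes down to $(S+M)^2=S^2+2SM+M^2$. It gives a homomorphism from $\W^{-1}(\so_N,\minO)$ to the orbifold (Proposition \ref{hom}).
\item The conformal grading of $\F^{N-4}$ splits each mode of a weight $\frac32$ generator into products of one current mode and one fermion mode. These products act irreducibly on the orbifold (Lemma \ref{irr}). This shows at once that the homomorphism is onto and that its target is simple.
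\end{enumerate}
Beyond the basic theory of vertex algebras, the only input is the presentation of the universal minimal $\W$-algebra by Kac and Wakimoto \cite{KW}, on which the uniqueness theorem also rests.

The images of the generators are those found in \cite{CFKLN}. Comparing a candidate with the Kac--Wakimoto brackets is an established method, see for instance \cite{Kaw}. The trace of our fermionic identity \eqref{Msq} is the classical equality of the Sugawara and free fermion conformal vectors \cite{GO}. The end of the proof of Lemma \ref{irr} is the usual parity argument for the simplicity of a $\Z_2$-orbifold, cf.\ \cite{DM}. Our contribution is the factorization in (1) and the use of (2) in place of strong generation.

Among later works, \cite{ACKLS} gives an analogue of Theorem \ref{main} for even $N$ and integer levels $k\geq0$. It again uses the uniqueness theorem, and it quotes level $-1$ from \cite{CFKLN}. Orbifolds of a similar shape appear in \cite{ADS}, and \cite{Jin} determines the maximal ideal of $V^{-1}(\so_{2n})$.

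\subsection*{Future directions}
The proof of Lemma \ref{irr} applies equally to $\osp_{1|2m}$ at any non-zero, non-critical level. For the family $\OO_{[2^{2m},1^r]}$ in the conjecture of \cite[\S1]{CFKLN}, it would therefore suffice to find a homomorphism whose image contains the fermion bilinears and the products of an odd current with a fermion. We construct one only for $m=1$.

\subsection*{Organization of the paper}
Notation is fixed in \S\ref{prelim}, and the Kac--Wakimoto presentation is recalled in \S\ref{minimal}. The proof occupies \S\ref{proof}.

\section{Orbifold realization}

\subsection{Preliminaries}\label{prelim}
We refer to \cite{Kac} for vertex superalgebras and write
\[
Y(A,z)=\sum_{n\in\Z}A_{(n)}z^{-n-1},\qquad AB=A_{(-1)}B,\qquad \lbr{A}{B}=\sum_{n\geq0}\frac{\lm^n}{n!}A_{(n)}B .
\]
Throughout,
\[
r=N-4\geq3,\qquad \ell=\frac r2-1>0,\qquad \scV=\bigl(L_\ell(\osp_{1|2})\otimes\F^r\bigr)_{\overline0}.
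\]

We use the basis of $\osp_{1|2}$ chosen in \cite{CFKLN}. The even currents $e,h,f$ are the standard $\sll_2$-currents at level $\ell$. The odd currents $x,y$ span the standard $\sll_2$-module $U$, with $[e,y]=x$ and $[f,x]=y$, and they satisfy
\begin{equation}\label{osp}
\lbr{x}{x}=-2e,\qquad \lbr{y}{y}=2f,\qquad \lbr{x}{y}=h+2\ell\lm .
\end{equation}
The algebra $L_\ell(\osp_{1|2})$ is a simple module over the affinization of $\osp_{1|2}$. Its Sugawara vector $L_{\osp}$ has central charge $\frac{2\ell}{2\ell+3}=\frac{r-2}{r+1}$ and is given by
\begin{equation}\label{sug}
(r+1)L_{\osp}=C_1-\tfrac12(xy-yx),\qquad C_1=\tfrac12hh+ef+fe .
\end{equation}

The algebra $\F^r$ has odd generators $\psi_1,\dots,\psi_r$ with $\lbr{\psi_i}{\psi_j}=\delta_{ij}$. They are primary of weight $\frac12$ for $L_\F=\frac12\sum_i(\pd\psi_i)\psi_i$, which has central charge $\frac r2$. The map $E_{ij}-E_{ji}\mapsto\psi_i\psi_j$ defines primary $\so_r$-currents of level $1$ for the form $\frac12\tr(ab)$. Under these currents, $R=\bigoplus_i\C\psi_i$ transforms as the standard module.

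We equip $U$, $R$ and $U\otimes R$ with the invariant bilinear forms
\begin{equation}\label{forms}
\pair{x}{y}=1,\qquad \pair{\psi_i}{\psi_j}=\delta_{ij},\qquad
\pair{u\otimes\psi}{v\otimes\psi'}=-\pair{u}{v}\pair{\psi}{\psi'},
\end{equation}
the first of which is skew-symmetric. We regard $U\otimes R$ as a subspace of $\scV$.

\subsection{Minimal \texorpdfstring{$\W$}{W}-algebras}\label{minimal}
Let $\g=\so_N$, with the form $(a|b)=\frac12\tr(ab)$ and dual Coxeter number $h^\vee=r+2$. In the minimal grading $\g=\bigoplus_{|j|\leq1}\g_j$, the space $\g_1$ is spanned by a highest root vector $e_\theta$. The centralizer $\g^\sharp$ of the corresponding $\sll_2$-triple and its module $\g_{-1/2}$ are
\[
\g^\sharp=\sll_2\oplus\so_r,\qquad \g_{-1/2}\simeq U\otimes R .
\]
The form $(\cdot|\cdot)$ restricts to $\tr_U(ab)$ on $\sll_2$ and to $\frac12\tr_R(ab)$ on $\so_r$. Levels always refer to these forms, so $r=3,4$ need no separate treatment.

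The form $2(e_\theta|[\xi,\eta])$ on $\g_{-1/2}$ is non-degenerate and $\g^\sharp$-invariant, and $U\otimes R$ is simple. By Schur's lemma, we may scale the identification $\g_{-1/2}=U\otimes R$ so that
\[
2(e_\theta|[\xi,\eta])=\pair{\xi}{\eta}.
\]
Let $\{a_\alpha\}$, $\{a^\alpha\}$ be dual bases of $\g^\sharp$, and let $a\mapsto a^\sharp$ be the orthogonal projection $\g_0\to\g^\sharp$.

\begin{theorem}[{\cite[Theorem 5.1]{KW}}]\label{KW}
For $k\neq-h^\vee$, the vertex algebra $\W^k(\so_N,\minO)$ is strongly and freely generated by fields $J^{\{a\}}$ and $G^{\{\xi\}}$, linear in $a\in\g^\sharp$ and $\xi\in\g_{-1/2}$, and a conformal vector $L$. Their $\lm$-brackets are as follows.
\begin{itemize}
\item[(W1)] $L$ is a Virasoro element of central charge $\frac{k\dim\g}{k+h^\vee}-6k+h^\vee-4$, for which $J^{\{a\}}$ and $G^{\{\xi\}}$ are primary of weights $1$ and $\frac32$.
\item[(W2)] The $J^{\{a\}}$ are currents of $\sll_2\oplus\so_r$ at levels $k+\frac r2$ and $k+2$, and $\lbr{J^{\{a\}}}{G^{\{\xi\}}}=G^{\{[a,\xi]\}}$.
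\item[(W3)] With $p(k)=(k+2)(k+\frac r2)$,
\begin{align*}
\lbr{G^{\{\xi\}}}{G^{\{\eta\}}}
={}&\pair{\xi}{\eta}\Bigl(p(k)\lm^2+\frac12\sum_\alpha J^{\{a^\alpha\}}J^{\{a_\alpha\}}-(k+h^\vee)L\Bigr)\\
&+\sum_{\alpha,\beta}\pair{[a_\alpha,\xi]}{[\eta,a^\beta]}\Bigl(J^{\{a^\alpha\}}J^{\{a_\beta\}}+\lm J^{\{[a^\alpha,a_\beta]\}}\Bigr)\\
&+2(k+1)(\pd+2\lm)J^{\{[[e_\theta,\xi],\eta]^\sharp\}}.
\end{align*}
\end{itemize}
\end{theorem}

We have written (W3) as in \cite[\S8]{KMP}, where the form on $\g_{-1/2}$ is half of ours. The levels and $p(k)$ can be found in \cite[\S2 and Table 4]{AKMPP}. Note that the last line of (W3) vanishes at $k=-1$.

Since the generators are free, any elements of a vertex algebra that obey (W1)--(W3) are their images under a homomorphism from $\W^k(\so_N,\minO)$, see \cite{DK}.

\subsection{Proof of Theorem \ref{main}}\label{proof}
We use matrices with entries in $\scV$. In a product $XX'$ the entries are multiplied by the normally ordered product, and in $X_{(0)}X'$ by the zeroth product. An element of $\scV$ stands for that multiple of the identity matrix. If $X=\sum_tX_t\otimes A_t$, with numerical matrices $X_t$ and $A_t\in\scV$, we put $\pair{\xi}{X\eta}=\sum_t\pair{\xi}{X_t\eta}A_t$.

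In the bases $(x,y)$ of $U$ and $(\psi_i)$ of $R$, define
\[
S=\begin{pmatrix}h/2&f\\ e&-h/2\end{pmatrix},\qquad
P=\begin{pmatrix}-yx&-yy\\ xx&xy\end{pmatrix},\qquad
M_{ij}=-\psi_i\psi_j,\qquad Q_{ij}=(\pd\psi_i)\psi_j .
\]
By \eqref{osp} and the definitions, for $u,v\in U$ and $\psi,\psi'\in R$ we have
\begin{equation}\label{exp}
\begin{aligned}
Y(u,z)v&=\bigl\langle u,\bigl(2\ell z^{-2}-2Sz^{-1}+P+O(z)\bigr)v\bigr\rangle,\\
Y(\psi,z)\psi'&=\bigl\langle\psi,\bigl(z^{-1}-M+Qz+O(z^2)\bigr)\psi'\bigr\rangle .
\end{aligned}
\end{equation}
Let $C_2=\frac12\tr M^2=-\sum_{i<j}(\psi_i\psi_j)(\psi_i\psi_j)$ be the Casimir field of $\so_r$.

\begin{lemma}\label{squares}
We have $C_2=2(r-1)L_\F$ and
\[
P=S^2+\tfrac12C_1-(r+1)L_{\osp},\qquad 2\ell Q=M^2+\tfrac12C_2-(r+1)L_\F .
\]
\end{lemma}

\begin{proof}
Even currents satisfy $ab-ba=\pd[a,b]$, and odd currents satisfy $uv+vu=\pd[u,v]$. Entry by entry, this gives
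\[
S^2=\tfrac12C_1-\pd S,\qquad P=\tfrac12(xy-yx)-\pd S .
\]
The formula for $P$ now follows from \eqref{sug}.

Let $m\neq i,j$. Apply $(\psi_i\psi_m)_{(-1)}=\sum_n\psi_{i,(-2-n)}\psi_{m,(n)}$ to $\psi_m\psi_j$. Only $n=0$ and $n=-2$ can contribute, so $(\psi_i\psi_m)(\psi_m\psi_j)=Q_{ij}+\delta_{ij}Q_{mm}$. Summing over $m\neq i,j$ and using $\tr Q=2L_\F$, we obtain
\begin{equation}\label{Msq}
M^2=(r-2)Q+2L_\F .
\end{equation}
Taking the trace gives $C_2=2(r-1)L_\F$. Since $r-2=2\ell$, equation \eqref{Msq} is then the formula for $Q$.
\end{proof}

\begin{proposition}\label{hom}
There is a homomorphism $\Phi\colon\W^{-1}(\so_N,\minO)\to\scV$ such that
\[
J^{\{a\}}\mapsto a\quad(a\in\sll_2),\qquad J^{\{E_{ij}-E_{ji}\}}\mapsto\psi_i\psi_j,\qquad G^{\{\xi\}}\mapsto\xi,\qquad L\mapsto L_{\osp}+L_\F .
\]
\end{proposition}

\begin{proof}
In this proof $J^{\{a\}}$ and $L$ denote the proposed images. Conditions (W1) and (W2) hold by \S\ref{prelim}: the levels are $\ell$ and $1$, a tensor product of primary vectors is primary, and the central charge is
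\[
\frac{r-2}{r+1}+\frac r2=-\frac{(r+4)(r+3)}{2(r+1)}+r+4 .
\]

Consider the right-hand side of (W3) at $k=-1$. The basis $e$, $h$, $f$, $E_{ij}-E_{ji}$ ($i<j$) of $\g^\sharp$ has dual basis $f$, $h/2$, $e$, $E_{ji}-E_{ij}$. Hence, on $U\otimes R$,
\[
\sum_\alpha\ad(a_\alpha)\otimes J^{\{a^\alpha\}}=S+M,\qquad \sum_\alpha J^{\{a^\alpha\}}J^{\{a_\alpha\}}=C_1+C_2 ,
\]
where $S$ acts on $U$ and $M$ on $R$. By invariance, $\pair{[a_\alpha,\xi]}{[\eta,a^\beta]}=\pair{\xi}{[a_\alpha,[a^\beta,\eta]]}$. The second line of (W3) is therefore
\[
\bigl\langle\xi,\bigl((S+M)^2+\lm\,(S+M)_{(0)}(S+M)\bigr)\eta\bigr\rangle .
\]
The relations of $\sll_2$ give $S_{(0)}S=-2S$. Since $(\psi_i\psi_m)_{(0)}(\psi_m\psi_j)=\psi_i\psi_j$ for $m\neq i,j$, we have $M_{(0)}M=-(r-2)M=-2\ell M$. The mixed zeroth products vanish, and $p(-1)=\ell$. Thus (W3) asks that
\begin{equation}\label{want}
\lbr{\xi}{\eta}=\bigl\langle\xi,\bigl(\ell\lm^2-2\lm(S+\ell M)+(S+M)^2+\tfrac12(C_1+C_2)-(r+1)L\bigr)\eta\bigr\rangle .
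\end{equation}

In the tensor product, $Y(u\otimes\psi,z)(v\otimes\psi')=-Y(u,z)v\otimes Y(\psi,z)\psi'$, and this sign is the one in \eqref{forms}. Multiplying the two expansions \eqref{exp} and keeping the singular part, we find
\begin{equation}\label{have}
\lbr{\xi}{\eta}=\bigl\langle\xi,\bigl(\ell\lm^2-2\lm(S+\ell M)+P+2SM+2\ell Q\bigr)\eta\bigr\rangle .
\end{equation}
The matrices $S$ and $M$ act on different factors and have mutually commuting entries, so $(S+M)^2=S^2+2SM+M^2$. By Lemma \ref{squares}, \eqref{have} is \eqref{want}.
\end{proof}

\begin{lemma}\label{irr}
Let $I\subset\scV$ be a non-zero subspace stable under the modes of $L_\F$ and of all elements of $U\otimes R$. Then $I=\scV$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the span of the modes of $x,y$, and $\mathcal B$ the span of the modes of the $\psi_i$. These are odd operators on $L_\ell(\osp_{1|2})\otimes\F^r$, and $\mathcal A$ anticommutes with $\mathcal B$.

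The grading operator $(L_\F)_{(1)}$ is diagonalizable, so $I$ is spanned by eigenvectors. For such an eigenvector $w\in I$, and for $u\in U$, $\psi\in R$, the terms of the finite sum
\[
(u\otimes\psi)_{(m)}w=\sum_{n\in\Z}u_{(m-n-1)}\psi_{(n)}w\in I
\]
lie in distinct eigenspaces. Each term is therefore in $I$. Thus $I$ is stable under $ab$ for all $a\in\mathcal A$ and $b\in\mathcal B$.

For $a,a'\in\mathcal A$ and $b,b'\in\mathcal B$, we have
\[
(ab)(a'b')+(ab')(a'b)=-aa'\,[b,b']_+,\qquad (ab)(a'b')+(a'b)(ab')=-[a,a']_+\,bb' .
\]
Moreover,
\[
[\psi_{1,(0)},\psi_{1,(-1)}]_+=1,\qquad [x_{(1)},y_{(-1)}]_+-[x_{(0)},y_{(0)}]_+=2\ell\neq0 .
\]
It follows that $I$ is also stable under all $aa'$ and all $bb'$. Hence it is stable under every word of even length in $\mathcal A\cup\mathcal B$.

Let $0\neq w\in I$. The words of arbitrary length, applied to $w$, span $L_\ell(\osp_{1|2})\otimes\F^r$. Indeed, a suitable product of fermion annihilation modes takes $w$ to a non-zero vector $w_0\otimes\vac$. By \eqref{osp}, $\mathcal A$ generates all modes of $\osp_{1|2}$, so from this vector we reach $L_\ell(\osp_{1|2})\otimes\vac$. The fermion creation modes then give everything. Since $w$ is even, the even part $\scV$ is spanned by the words of even length applied to $w$. Therefore $I=\scV$.
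\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The image of $\Phi$ is a vertex subalgebra of $\scV$. It contains $U\otimes R$ and, by Lemma \ref{squares}, the vector $L_\F=C_2/(2r-2)$. By Lemma \ref{irr}, $\Phi$ is surjective. The same lemma applies to any non-zero ideal of $\scV$, so $\scV$ is simple. Hence $\scV$ is the unique simple quotient $\W_{-1}(\so_N,\minO)$ of $\W^{-1}(\so_N,\minO)$.
\end{proof}

\begin{remark}
The simplicity of $L_\ell(\osp_{1|2})$ enters only in the last paragraph of the proof of Lemma \ref{irr}, and it is not needed there when $w=\vac$. So the same formulas define a surjection from $\W^{-1}(\so_N,\minO)$ onto $(V^\ell(\osp_{1|2})\otimes\F^r)_{\overline0}$, where $V^\ell(\osp_{1|2})$ is the universal affine vertex superalgebra. At $\ell=\frac r2-1$, the strong generation in weights $1,\frac32,2$ proved in \cite[\S2.3]{CFKLN} thus becomes a consequence of the argument.
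\end{remark}

\end{document}
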